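\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ALG}{\mathsf{ALG}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

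\title{A Short Proof of the Memory-Query Tradeoff\\ for Randomized Convex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Chen and Peng that randomized convex optimization needs nearly quadratic memory to reach its optimal query complexity. For every $\delta\in(0,1)$, a randomized first-order algorithm with $d^{2-\delta}$ bits of memory needs $\Omega(d^{1+\delta/6})$ queries to minimize a $1$-Lipschitz convex function over the $d$-dimensional unit ball. The proof replaces their iterative encoding by one random deletion of rows and one union bound. It also removes the $o(1)$ from their exponent, and it applies at precision $d^{-(1+\delta)/2}$, where theirs needs a quasipolynomially small precision.
\end{abstract}

\section{Introduction}

Let $F$ be an unknown $1$-Lipschitz convex function on the unit ball $\mB^d\subseteq\R^d$. A first-order algorithm learns about $F$ by asking for its value and a subgradient at points of its choice. It has to find an \emph{$\eps$-optimal} point, that is, a point at which $F$ is within $\eps$ of its minimum. Cutting-plane methods do this with $O(d\log(1/\eps))$ queries, which is optimal for small $\eps$ \cite{NY83}, but they store about $d^2$ numbers. Subgradient descent stores $O(d)$ numbers and makes $O(1/\eps^2)$ queries.

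Woodworth and Srebro \cite{WS19} asked whether small memory forces extra queries. Marsden, Sharan, Sidford and Valiant \cite{MSSV22} proved that it does for memory up to about $d^{1.25}$. Blanchard, Zhang and Jaillet \cite{BZJ23} reached memory $d^{2-\delta}$ for deterministic algorithms. Chen and Peng \cite{CP23} then did so for randomized algorithms: at precision $\eps=\exp(-\log^5d)$, one needs $\Omega(d^{2-\delta})$ bits or $\Omega(d^{1+\delta/6-o(1)})$ queries. A recent preprint of Menart, Nikolov and Shamir \cite{MNS26} gives the larger bound $\tilde\Omega(d^{1+\delta/2})$ at inverse polynomial precision. Each of the last two papers rests on a long analysis of a game in which a player has both a message about a random matrix and access to many of its rows.

\subsection{Our Contribution}

We show that the theorem of Chen and Peng follows from a much easier game, in which the player sees no rows at all. We prove the theorem in the following stronger form.

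\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\delta\in(0,1)$, let $d^\delta\ge C$ and let $\eps\le d^{-(1+\delta)/2}$. For every randomized algorithm with at most $d^{2-\delta}$ bits of memory and at most $d^{1+\delta/6}/300$ queries, there is a $1$-Lipschitz convex function on $\mB^d$, with a first-order oracle, on which the algorithm outputs an $\eps$-optimal point with probability at most $1/d$.
\end{theorem}

Since $\exp(-\log^5d)\le 1/d\le d^{-(1+\delta)/2}$, this contains \cite[Theorem 1.1]{CP23}. It also shows that, for any fixed $c>0$, reaching precision $d^{-1/2-c}$ with $d^{1+o(1)}$ queries takes $d^{2-o(1)}$ bits. The exponent $1/2$ here is the right one, because subgradient descent reaches precision $d^{-1/2}$ with $O(d)$ queries and $\tilde O(d)$ bits. We do not recover the query exponent of \cite{MNS26}.

Section~\ref{sec:overview} explains the idea and compares it with the earlier proofs. The proof is in Sections~\ref{sec:reduction} and~\ref{sec:lower}. It uses only basic properties of Gaussian vectors and relies on none of the papers cited.

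\subsection{Additional related work}

\paragraph{Feasibility problems} With a separation oracle in place of a first-order oracle, much steeper tradeoffs are known \cite{Bla24,YB26}. Feasibility is the harder task, so these bounds do not transfer to optimization.

\paragraph{Sources of the tools} Three standard devices appear below. Releasing the pieces of a Nemirovski function one at a time comes from lower bounds for parallel optimization \cite{Nem94,BJLLS19}; a schedule of this kind is also used in \cite{MNS26}. Discarding a random part of the data, and keeping the computations that never read it, is cell sampling \cite{PTW10,Lar12}. Paying for an advice string once, and then using it on many independent challenges, is the multi-instance method \cite{IK10,CGLQ20}.

\section{Technique overview}\label{sec:overview}

We use a Gaussian version of the hard function of \cite{MSSV22,CP23}. It is the maximum of a multiple of $\|\bA\bx\|_\infty$, where $\bA$ is a random matrix with $\Theta(d)$ rows, and a Nemirovski function built from random vectors $\bv_1,\ldots,\bv_N$. An algorithm meets these vectors in order. To get past $\bv_i$, it must query a point that is correlated with $\bv_i$ and almost orthogonal to the rows of $\bA$. We show that each of these $N$ steps costs $\Omega(d)$ queries.

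\subsection{Reduction to a one-way game}

The following is a variant of the correlated orthogonal vector game of \cite{CP23} in which only the first message is sent. A \emph{Gaussian} vector or matrix always has independent $N(0,1)$ entries.

\begin{definition}[One-way game]\label{def:game}
For integers $1\le s\le d$, put
\[
\gamma=10\sqrt s\qquad\text{and}\qquad \xi=\tfrac18\sqrt{s/d}.
\]
Alice holds a Gaussian matrix $\bB\in\R^{s\times d}$, and Bob holds an independent Gaussian vector $\bv\in\R^d$. Alice sends Bob $s^2$ bits, and Bob outputs a point $\bx\in\mB^d$. They win if
\[
\|\bB\bx\|_\infty\le\xi\qquad\text{and}\qquad|\langle\bv,\bx\rangle|\ge\gamma .
\]
Let $\omega$ be the supremum of the winning probability over all deterministic protocols.
\end{definition}

Suppose that $\bA$ has $3n$ rows, and that an algorithm with $s^2$ bits gets past $\bv_i$ within $n$ queries with probability $p$. Let $\bB$ consist of $s\le n$ randomly chosen rows of $\bA$, and make all other rows public. Alice sends the memory state. Bob continues the algorithm on the function \emph{with the rows of $\bB$ deleted}. Deleting terms from a maximum changes nothing as long as the maximizing term is kept. Hence Bob's simulation is exact unless one of the $n$ true answers uses a row of $\bB$, and so it is exact with probability at least $2^{-s}$. This gives $2^{-s}p\le\omega$.

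\subsection{Lower bound for the one-way game}

We can afford the factor $2^{-s}$ because $\omega\le2\cdot4^{-s}$. To see why, run Bob on $s$ independent vectors with the same message. A fresh vector has little correlation with the span of the earlier outputs, so each win gives a new direction almost orthogonal to $\bB$. Thus we collect $s$ such directions with probability about $\omega^s$. For a fixed message, however, the outputs are independent of $\bB$, and each of their $s^2$ inner products with the rows is small with conditional probability at most $1/8$. A union bound over messages gives, roughly, $\omega^s\le2^{s^2}8^{-s^2}$.

The Nemirovski function has room for $N\approx(d/s)^{1/3}$ vectors. For $s^2\approx d^{2-\delta}$ this gives $Nn\approx d^{1+\delta/6}$ queries.

\subsection{Comparison with \cite{CP23,MNS26}}

In the game of \cite{CP23}, Alice learns $\bv$ and then sends $n$ rows \emph{of her choice}. Chen and Peng also delete rows, but their encoding must specify Bob's outputs among those produced by up to $d^{\Theta(n)}$ choices, and one deletion does not pay for this. They therefore iterate over as many as $\log\log d$ levels, with covers of doubly exponentially shrinking radii. The iteration is what causes the $d^{o(1)}$ loss and the quasipolynomial precision.

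The proof of \cite{MNS26} goes through a marked subspace game. It studies the set of points that are likely to be orthogonal to $\bA$ given the message. It bounds the packing number and the approximate dimension of this set, and then follows the posterior distribution as rows are revealed.

The new point here is that a real oracle, unlike Alice, has no choice, and Bob can compute its answers himself from the rows that were not deleted. No rows have to be sent or named, so there are no encodings, covers or posterior distributions. The game that remains is close to the ``bit model'' warm-up of \cite[Section 2.2]{CP23}, and our analysis of it is a quantitative form of that warm-up. Its two geometric facts are known: robustly independent vectors are unlikely to be all orthogonal to a random row \cite{MSSV22}, and a point correlated with a fresh vector is far from any given low-dimensional subspace (used also in \cite{MNS26}). We bypass the three-round game of \cite{CP23} and prove no bound for it.

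\section{Preliminaries}

\paragraph{Notation} We write $[n]=\{1,\ldots,n\}$ and $t_+=\max\{t,0\}$. For a subspace $W$, $\proj_W$ is the orthogonal projection onto $W$, and $\dist(\bx,W)=\|\bx-\proj_W(\bx)\|_2$. The span of the empty set is $\{\mathbf 0\}$. As usual, all maps are measurable.

\begin{definition}[Memory-constrained algorithm]
A deterministic algorithm with $S$ bits and $T$ queries starts from a fixed state $\bM_0\in\{0,1\}^S$. In round $t\in[T]$ it queries a point $\bx_t\in\mB^d$ determined by $t$ and $\bM_{t-1}$. The oracle answers with the value of the function and a subgradient at $\bx_t$. The next state $\bM_t\in\{0,1\}^S$ is an arbitrary function of $t$, $\bM_{t-1}$ and the answer, defined for all answers in $\R\times\R^d$. The output is a point of $\mB^d$ determined by $\bM_T$. A randomized algorithm is a distribution over deterministic ones.
\end{definition}

In particular, random bits and the round number are not charged to the memory.

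\section{Reduction to the one-way game}\label{sec:reduction}

Let $\delta$ and $d$ be as in Theorem~\ref{thm:main}. Set
\[
s=\big\lceil d^{1-\delta/2}\big\rceil,\qquad n=\Big\lfloor\frac d{10}\Big\rfloor,\qquad N=\Big\lfloor\Big(\frac{d}{10^4s}\Big)^{1/3}\Big\rfloor,
\]
and take $\gamma,\xi,\omega$ from Definition~\ref{def:game}. As $d^\delta\to\infty$, the ratio $Nn/d^{1+\delta/6}$ tends to $10^{-7/3}>1/300$. So if $C$ is large enough, then
\begin{equation}\label{eq:params}
\sqrt d\le s\le n,\qquad 1\le N\le N^{3/2}\le\frac{\sqrt{d/s}}{100},\qquad 3n+N\le\frac d2,\qquad Nn>\frac{d^{1+\delta/6}}{300}.
\end{equation}
Let $\ba_1,\ldots,\ba_{3n},\bv_1,\ldots,\bv_N\in\R^d$ be independent Gaussian vectors, and let $\bA$ be the matrix with rows $\ba_j$. Put $\theta_i=2(N-i)+1$, so that $2N>\theta_1>\cdots>\theta_N=1$. For $i\in[N]$ define
\[
F_i(\bx)=\max\left\{\frac{2N}{\xi}\|\bA\bx\|_\infty,\ \max_{k\in[i]}\Big(\frac{\langle\bv_k,\bx\rangle}{\gamma}+1+\theta_k\Big)\right\}.
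\]
The hard function is $F=F_N$, up to a scaling that we apply at the end. From the definition,
\begin{equation}\label{eq:low}
F_i(\bx)<\theta_i\quad\Longrightarrow\quad\|\bA\bx\|_\infty<\xi\ \text{ and }\ \langle\bv_i,\bx\rangle<-\gamma .
\end{equation}

\paragraph{First-order oracle} The function $F$ is convex, being a maximum of affine \emph{pieces}: two pieces $\pm(2N/\xi)\langle\ba_j,\bx\rangle$ for each row, and one piece for each $\bv_k$. Fix an order on the pieces in advance. The oracle for the maximum of any subset of the pieces \emph{selects} the first piece of the subset that attains the maximum at the query, and returns the value and gradient of that piece. The following is immediate.

\begin{observation}\label{obs:delete}
Deleting pieces other than the one selected at $\bx$ does not change the answer at $\bx$.
\end{observation}

The goal of this section is the next lemma.

\begin{lemma}[Reduction]\label{lem:reduction}
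Run a deterministic algorithm $\ALG$ with $s^2$ bits and $Nn$ queries on $F$. The probability that it queries a point $\bx$ with $F(\bx)<1$ is at most $N2^s\omega+N^2n8^{-s}$.
\end{lemma}

Divide the rounds into $N$ consecutive \emph{phases} of $n$ rounds each. In the \emph{staged run} of $\ALG$, the queries of phase $i$ are answered by the oracle of $F_i$. In this run, the memory state at the start of phase $i$ is a function of $\bA,\bv_1,\ldots,\bv_{i-1}$, and the queries of phase $i$ are functions of $\bA,\bv_1,\ldots,\bv_i$.

\begin{lemma}[One phase]\label{lem:phase}
Let $\mE_i$ be the event that some query $\bx$ in phase $i$ of the staged run has $F_i(\bx)<\theta_i$. Then $\Pr[\mE_i]\le2^s\omega$.
\end{lemma}

\begin{proof}
Let $I\subseteq[3n]$ be the set of indices of the rows whose pieces are selected during phase $i$. Then $|I|\le n$. Let $J$ be a uniformly random $s$-element subset of $[3n]$, independent of everything else. Since $s\le n$,
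\begin{equation}\label{eq:avoid}
\Pr[\mE_i\text{ and }I\cap J=\emptyset]\ \ge\ \Pr[\mE_i]\cdot\prod_{h=0}^{s-1}\frac{2n-h}{3n-h}\ \ge\ 2^{-s}\Pr[\mE_i].
\end{equation}

Now condition on $J$, on the rows $\ba_j$ with $j\notin J$, and on $\bv_1,\ldots,\bv_{i-1}$. The matrix $\bB=(\ba_j)_{j\in J}$ and the vector $\bv=\bv_i$ are still independent and Gaussian. Consider the following deterministic protocol on these inputs.
\begin{itemize}
\item Alice, who knows all of $\bA$, carries out the first $i-1$ phases of the staged run and sends the memory state.
\item Bob runs phase $i$ from this state. He answers the queries with the oracle of $F_i$ with the pieces of the rows in $J$ deleted, which he can do without knowing $\bB$. He outputs the first query whose returned value is below $\theta_i$, or $\mathbf 0$ if there is none.
\end{itemize}
Suppose that $I\cap J=\emptyset$. By Observation~\ref{obs:delete} and induction on the rounds, Bob's queries and answers are exactly those of phase $i$ of the staged run. If $\mE_i$ also holds, then his output has $F_i(\bx)<\theta_i$, and the players win by \eqref{eq:low}. The protocol wins with probability at most $\omega$, whatever values we conditioned on. So the left side of \eqref{eq:avoid} is at most $\omega$.
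\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\bx$ be a query in phase $i$ of the staged run, and let $k>i$. Since $\bv_k$ is independent of $\bx$ and $\|\bx\|_2\le1$, Lemma~\ref{lem:gauss} with $W=\spn(\bx)$ and $r=s$ gives $\Pr[\langle\bv_k,\bx\rangle\ge\gamma]\le8^{-s}$. There are at most $N^2n$ such pairs of a query and an index. Together with Lemma~\ref{lem:phase}, this shows that except with probability $N2^s\omega+N^2n8^{-s}$, every query $\bx$ of every phase $i$ satisfies
\[
F_i(\bx)\ \ge\ \theta_i\qquad\text{and}\qquad \frac{\langle\bv_k,\bx\rangle}{\gamma}+1+\theta_k\ <\ 2+\theta_k\ \le\ \theta_i\quad\text{for all }k>i.
\]
In that case the piece of $F$ selected at $\bx$ is a piece of $F_i$, so the two oracles agree at $\bx$ by Observation~\ref{obs:delete}. By induction on the rounds, the run on $F$ equals the staged run, and all its queries have $F(\bx)\ge\theta_N=1$.
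\end{proof}

We also need the minimum value and the Lipschitz constant of $F$. Let $L=10N\sqrt d/\xi$. By \eqref{eq:params},
\begin{equation}\label{eq:L}
L=\frac{80Nd}{\sqrt s}<\frac{d^{3/2}}{s}\le d^{(1+\delta)/2}.
\end{equation}

\begin{lemma}\label{lem:optimum}
With probability at least $1/2$, the function $F$ is $L$-Lipschitz and $\min_{\bx\in\mB^d}F(\bx)=0$.
\end{lemma}

\begin{proof}
Let $\bG$ be the matrix with rows $\ba_1,\ldots,\ba_{3n},\bv_1,\ldots,\bv_N$. By Lemma~\ref{lem:gauss}, all its rows have norm at most $5\sqrt d$ except with probability $d8^{-d}$. In that case $F$ is $L$-Lipschitz, since $1/\gamma\le2N/\xi$.

Let $\bc$ be the vector with $3n$ zeros followed by $N$ entries equal to $-2N\gamma$. By \eqref{eq:params}, $\|\bc\|_2=20N^{3/2}\sqrt s\le\sqrt d/5$. We have $F\ge0$ everywhere and $F(\bx)=0$ whenever $\bG\bx=\bc$, so it suffices to solve this system in $\mB^d$. Fix an orthogonal matrix $\bQ$ with $\bQ\bc=\|\bc\|_2\mathbf e_1$. The matrix $\bQ\bG$ is again Gaussian. Let $\bz$ be the component of its first row orthogonal to all its other rows. Then $\bx=\|\bc\|_2\,\bz/\|\bz\|_2^2$ solves $\bQ\bG\bx=\bQ\bc$. The variable $\|\bz\|_2^2$ is chi-squared with $q=d-3n-N+1\ge d/2$ degrees of freedom, so it has mean $q$ and variance $2q$. By Chebyshev's inequality, it is at least $q/2\ge d/4$ except with probability $8/q\le16/d$. In that case $\|\bx\|_2=\|\bc\|_2/\|\bz\|_2\le1$.
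\end{proof}

\section{Lower bound for the one-way game}\label{sec:lower}

We now bound the value of the game, and then deduce Theorem~\ref{thm:main}.

\begin{theorem}[Value of the one-way game]\label{thm:game}
For all $1\le s\le d$, we have $\omega\le2\cdot4^{-s}$.
\end{theorem}

\begin{proof}
Fix a protocol. Let $\bM_\bB$ be Alice's message on input $\bB$, and let $\bx_{\bM,\bv}$ be Bob's output on message $\bM$ and input $\bv$. Let $p(\bB)$ be the winning probability given $\bB$, and let $p=\E[p(\bB)]$.

Draw Gaussian vectors $\bu_1,\ldots,\bu_s\in\R^d$, independent of each other and of $\bB$. For a message $\bM$, write $\by_k=\bx_{\bM,\bu_k}$ and $W_k=\spn(\by_1,\ldots,\by_{k-1})$. Call $\bM$ \emph{good} if, for every $k\in[s]$,
\begin{equation}\label{eq:good}
\|\bB\by_k\|_\infty\le\xi\qquad\text{and}\qquad\dist(\by_k,W_k)\ge8\xi .
\end{equation}
We bound the probability that $\bM_\bB$ is good from both sides.

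\medskip\noindent\textbf{Upper bound.} Fix a message $\bM$ and the vectors $\bu_1,\ldots,\bu_s$. This fixes $\by_1,\ldots,\by_s$, and $\bB$ is still Gaussian. We may assume that the distance conditions in \eqref{eq:good} hold, as otherwise $\bM$ is not good. Let $\bb$ be a row of $\bB$. The vector $\proj_{W_k}(\bb)$ determines $\langle\bb,\by_1\rangle,\ldots,\langle\bb,\by_{k-1}\rangle$. Given this vector, $\langle\bb,\by_k\rangle$ is normal with standard deviation $\dist(\by_k,W_k)\ge8\xi$, so it lies in $[-\xi,\xi]$ with probability at most $2\xi/(8\xi\sqrt{2\pi})<1/8$. Multiplying over the $s$ values of $k$ and the $s$ independent rows, we find that $\bM$ is good with probability at most $8^{-s^2}$. A union bound over all messages gives
\begin{equation}\label{eq:upper}
\Pr[\bM_\bB\text{ is good}]\le2^{s^2}8^{-s^2}=4^{-s^2}.
\end{equation}

\noindent\textbf{Lower bound.} Fix $\bB$ and take $\bM=\bM_\bB$. Condition on any values of $\bu_1,\ldots,\bu_{k-1}$. This fixes $W_k$, which has dimension less than $s$. By Lemma~\ref{lem:gauss}, with probability at least $p(\bB)-8^{-s}-8^{-d}\ge p(\bB)-4^{-s}$, the players win on $(\bB,\bu_k)$ and moreover $\|\proj_{W_k}(\bu_k)\|_2\le5\sqrt s$ and $\|\bu_k\|_2\le5\sqrt d$. In that case $\|\bB\by_k\|_\infty\le\xi$. Splitting $\by_k\in\mB^d$ into its components in $W_k$ and $W_k^\perp$, we also get
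\[
10\sqrt s\ \le\ |\langle\bu_k,\by_k\rangle|\ \le\ 5\sqrt s+5\sqrt d\cdot\dist(\by_k,W_k).
\]
Hence $\dist(\by_k,W_k)\ge\sqrt{s/d}=8\xi$, and \eqref{eq:good} holds for this $k$. Multiplying over $k$, and then averaging over $\bB$ with Jensen's inequality, we obtain
\begin{equation}\label{eq:lower}
\Pr[\bM_\bB\text{ is good}]\ \ge\ \E\big[(p(\bB)-4^{-s})_+^s\big]\ \ge\ (p-4^{-s})_+^s .
\end{equation}

Comparing \eqref{eq:upper} with \eqref{eq:lower} and taking $s$-th roots gives $p-4^{-s}\le4^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm has at most $s^2$ bits and, by \eqref{eq:params}, makes fewer than $Nn$ queries. Let it spend the remaining rounds, up to round $Nn$, querying its output. Run it on $F/L$. Since $L$ is a fixed number, this is the same as running an algorithm on $F$ that divides each answer by $L$. Apply Lemma~\ref{lem:reduction} and Theorem~\ref{thm:game} for each value of the random bits. Over the choice of $F$ and of these bits, the output $\bx$ satisfies $F(\bx)<1$ with probability at most
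\[
2N2^{-s}+N^2n8^{-s}\le\frac1{2d},
\]
where we used $s\ge\sqrt d$, $N,n\le d$ and $d\ge C$. The event of Lemma~\ref{lem:optimum} has probability at least $1/2$. It therefore contains an instance for which $F(\bx)<1$ has probability at most $1/d$ over the random bits alone. For this instance, $F/L$ is convex and $1$-Lipschitz, with minimum $0$ on $\mB^d$. By \eqref{eq:L}, each of its $\eps$-optimal points has $F(\bx)\le\eps L<1$. So the algorithm outputs such a point with probability at most $1/d$.
\end{proof}

\appendix
\section{A Gaussian tail bound}

\begin{lemma}\label{lem:gauss}
Let $\bu\in\R^d$ be Gaussian, let $r\ge1$, and let $W\subseteq\R^d$ be a fixed subspace of dimension at most $r$. Then $\Pr\big[\|\proj_W(\bu)\|_2\ge5\sqrt r\big]\le8^{-r}$.
\end{lemma}

\begin{proof}
The variable $X=\|\proj_W(\bu)\|_2^2$ is a sum of at most $r$ squares of independent standard normal variables, so $\E[e^{X/4}]\le2^{r/2}$. By Markov's inequality, $\Pr[X\ge25r]\le2^{r/2}e^{-25r/4}\le8^{-r}$.
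\end{proof}

\end{document}
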